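\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\bS}{\mathbb{S}}
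\newcommand{\vir}{\mathrm{vir}}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Surg}{Surg}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\rk}{rk}

\title{Spin structures and virtual structure complexes over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuhn has defined spin structures on quadratic complexes away from characteristic two, and has used them to lift the Oh--Thomas class to a $\bZ/2$-graded sheaf. We remove the restriction on the characteristic, and we lift the sheaf to the derived category, also on higher algebraic stacks. In particular, a spin structure on a $-2$-shifted symplectic derived stack determines a $2$-periodic complex, as Kuhn conjectured. Both results rest on one fact: over any ring, the ways of reducing a quadratic complex to a quadratic bundle form a weakly contractible $\infty$-category.
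\end{abstract}

Let $\cX$ be a stack over $\bZ$. When $2$ is not invertible, the Clifford algebra of a vector bundle $V$ requires a quadratic form, that is, a section of $\Sym^2V^\vee$. A symmetric pairing is not enough. The derived symmetric square extends this notion to complexes.

\begin{definition}
A \emph{quadratic complex} on $\cX$ is a perfect complex $\bE$ with a section $q$ of $\Sym^2(\bE^\vee)$ whose polarization $\bE\to\bE^\vee$ is an isomorphism.
\end{definition}

Locally on $\cX$, one can remove the terms of $\bE$ in nonzero degrees by surgery, and a quadratic bundle remains. The spin structures and virtual structure sheaves of Kuhn \cite{Ku} are built from the spinors of this bundle. What can be glued from such local data depends on the answer to the following

\begin{question}
In what sense is the reduction of a quadratic complex to a quadratic bundle unique?
\end{question}

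We show that it is unique up to a contractible space of choices, over every base ring. Thus any construction with quadratic bundles that is coherently invariant under isotropic reduction extends to quadratic complexes. We apply this to groupoids of spin structures, and then to complexes of sheaves.

\tableofcontents

\section{Introduction}
\subsection{Main Results}

For an oriented quadratic complex on an algebraic stack over $\bZ[1/2]$, Kuhn \cite{Ku} constructs a $\bZ/2$-gerbe of spin structures. His main theorem \cite[Theorem 1.1]{Ku} says that a spin structure on a DT4 obstruction theory lifts the class $[\widehat\cO^{\vir}]\in K_0[1/2]$ of Oh--Thomas \cite{OT} to a $\bZ/2$-graded coherent sheaf. In \cite[\S1.2]{Ku} he asks for a theory in characteristic two, and he conjectures that the sheaf comes from a $2$-periodic complex, also on higher stacks. We address both problems.

A \emph{presentation} of $\bE$ is a map $N\to\bE$ with a null-homotopy of $q|_N$, such that $N$ lies in degrees $\geq1$ and $\bE/N$ lies in degrees $\leq0$. It determines a quadratic bundle and a line bundle
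\[V_N=N^\perp/N,\qquad D_N=\det(N^\vee[-1]).\]
A spin structure on such a pair $(V,D)$ is a graded spinor module $S=S_0\oplus S_1$ for $\Cl(V)$, with an invariant perfect pairing with values in $D^{-1}$ (Definition \ref{def:spin}). The grading records an orientation. We state the results in even rank; for odd rank see Remark \ref{rem:odd}.

\begin{theorem}\label{thm:gerbe}
Let $\bE$ be a quadratic complex of even rank on any stack $\cX$ over $\bZ$. There are an \'etale double cover and an fppf $\mu_2$-gerbe
\[\cX^{\mathrm{or}}\to\cX,\qquad \cX^{\mathrm{sp}}\to\cX^{\mathrm{or}},\]
compatible with arbitrary base change, with the following property. For $T\to\cX$ and a presentation $N$ of $\bE_T$, the lifts of $T$ to $\cX^{\mathrm{sp}}$ are identified with the spin structures on $(V_N,D_N)$, naturally in $(T,N)$. These identifications determine $\cX^{\mathrm{sp}}$ uniquely.
\end{theorem}

We call sections of $\cX^{\mathrm{or}}$ \emph{orientations} of $\bE$, and sections of $\cX^{\mathrm{sp}}\to\cX$ \emph{spin structures} on $\bE$.

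\paragraph{The virtual structure complex.}
Suppose that $\bE$ is a DT4 obstruction theory (\S\ref{sec:obs}). For a presentation $N$ on a smooth chart, the intrinsic normal cone gives an isotropic cone $C_N=\Spec\bigoplus_nA_n$ in $V_N$. Let $\tau\in V_N\otimes A_1$ be its tautological section.

\begin{theorem}\label{thm:main}
Let $\cX$ be a possibly higher algebraic stack, locally of finite type over a locally Noetherian scheme, with a DT4 obstruction theory $\bE$ of even rank.
\begin{enumerate}
\item[(i)] A spin structure on $\bE$ determines objects $\cO^{\vir}_0,\cO^{\vir}_1\in D_{\mathrm{qc}}(\cX)$ with coherent, locally bounded cohomology. They are characterized by isomorphisms
\begin{equation}\label{eq:complex}
\cO^{\vir}_\epsilon|_T\simeq\bigl[S_\epsilon\otimes A_0\xrightarrow{\tau}S_{\epsilon+1}\otimes A_1\xrightarrow{\tau}S_{\epsilon}\otimes A_2\xrightarrow{\tau}\cdots\bigr],\qquad\epsilon\in\bZ/2,
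\end{equation}
natural in the smooth chart $T\to\cX$ and the presentation of $\bE_T$.
\item[(ii)] Without an orientation or a spin structure, these objects exist on $\cX^{\mathrm{sp}}$, where they have $\mu_2$-weight one.
\item[(iii)] If $\cX$ is a quasi-projective scheme over $\bC$, then Kuhn's sheaf of parity $i$ is $\bigoplus_{n+\epsilon\equiv i}\mathcal H^n(\cO^{\vir}_\epsilon)$, and $[\cO^{\vir}_0]-[\cO^{\vir}_1]\in K_0(\cX)$ lifts the Oh--Thomas class.
\end{enumerate}
\end{theorem}

These complexes contain more information than the sheaves: in general they are not the direct sum of their cohomology (Example \ref{ex:nonformal}).

\begin{corollary}\label{cor:conj}
Let $\mathbf X$ be a possibly higher derived algebraic stack, locally of finite presentation over $\bC$, with a $-2$-shifted symplectic structure. A spin structure on $\mathbb T_{\mathbf X}[1]$ determines a $2$-periodic complex of $\cO_{\mathbf X}$-modules with coherent cohomology, compatibly with \'etale pullback. In even virtual dimension, its cohomology sheaves agree with Kuhn's on every smooth affine chart.
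\end{corollary}

This is the assertion of \cite[Conjecture 1.2]{Ku}. That conjecture is stated loosely, so we say exactly what we obtain. Our complex is pushed forward from the classical truncation. On a Darboux chart it is the associated graded of the spinor matrix factorization. One cannot have the factorization itself in its place, because the factorization need not admit an $\cO_{\mathbf X}$-module structure (Proposition \ref{prop:nonlinear}).

\paragraph{Uniqueness of presentations.}
Over a ring, the presentations of $\bE$ form an $\infty$-category $\cR(\bE)$ whose morphisms induce isotropic reductions (Definition \ref{def:pres}). The results above follow from

\begin{theorem}\label{thm:contr}
For every quadratic complex $\bE$ over every commutative ring, $\cR(\bE)$ is weakly contractible.
\end{theorem}

Kuhn proves that his analogous category is simply connected, and that it becomes contractible once $\mathbb A^1$-homotopies are added \cite[\S\S2.3--2.4]{Ku}. The first statement suffices to glue sheaves, but not complexes. The second applies only to $\mathbb A^1$-invariant data, which excludes $\mu_2$-torsors in characteristic two.

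\paragraph{Earlier work.}
The use of self-dual representatives goes back to Oh--Thomas \cite{OT} in DT4 theory, and to Saito and Walter for Stiefel--Whitney classes of complexes; see \cite{Sa}. The determinant twist and the reduction of spin structures in \S\ref{sec:spin} follow \cite{Ku}. The periodic spinor complex is due to Polishchuk--Vaintrob \cite{PV}, and it was brought into DT4 theory by Kool--Rennemo \cite{KR} and Kuhn. Its unrolled form \eqref{eq:complex} is familiar from Koszul duality for quadrics \cite{Kap}.

A spin gerbe over derived bases is constructed in \cite[Appendix A]{AR}, in characteristic zero and for amplitude $[-1,1]$. Choa--Oh \cite{CO} treat Lagrangians in critical loci at the level of $K$-theory.

Algebraic surgery is due to Ranicki \cite{Ra}, and we use it in the form of \cite{CDH1,CDH2}. The idea of working with a contractible semi-simplicial space of surgery data comes from the study of cobordism categories \cite{GRW}. Hebestreit--Steimle \cite{HS} use parametrized algebraic surgery to compare Grothendieck--Witt spaces of bundles and of complexes.

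\subsection{Further Directions}

\paragraph{Derived bases.}
Our base rings are discrete. Away from $2$ this costs nothing, since a $\bZ/2$-gerbe on a derived stack is determined by its restriction to the classical truncation. We do not treat derived bases in characteristic two.

\paragraph{Isotropy in positive characteristic.}
Isotropy of the intrinsic normal cone is part of the definition of a DT4 obstruction theory. We deduce it from a symplectic form only in characteristic zero. It would be useful to know for which moduli spaces of sheaves it holds integrally.

\subsection{Sketch of the construction}

Suppose that $\bE$ lies in degrees $[-1,1]$. A presentation is then a surjection $P\to H^1(\bE)$ from a projective module, together with a null-homotopy of $q$ on $P[-1]$. Without the null-homotopies, the maps $P\to P\oplus P_0\leftarrow P_0$ would contract the category onto a fixed $P_0$. With them, we also need a null-homotopy of the pairing between $P[-1]$ and $P_0[-1]$. One always exists, but there is no preferred one.

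We therefore add any finite number of copies of $P_0$, with all possible null-homotopies. Since $q$ is quadratic, these choices involve only one or two copies at a time. They form a semi-simplicial space with an extra degeneracy, and this gives the contraction. For larger amplitude, the same argument removes the top degree of $\bE$, and we conclude by induction.

Spin structures and the complexes \eqref{eq:complex} are functors on ordinary categories of bundles. Theorem \ref{thm:contr} supplies all the higher coherences needed to glue them.

\subsection{Notation and Conventions}

Complexes are graded cohomologically, and derived categories are stable $\infty$-categories. We write $P/T$ for the cofibre of a map $T\to P$. A perfect complex \emph{lies in} a range of degrees if its Tor-amplitude does. Stacks take values in spaces, and $\Aff_{\cX}$ is the category of affine schemes over $\cX$.

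A \emph{quadratic bundle} is a vector bundle with a quadratic form $q$ whose polar form $b(v,w)=q(v+w)-q(v)-q(w)$ is perfect. The Clifford relation is $v^2=q(v)$. Determinants of complexes are those of \cite{KM}.

We use the following standard fact \cite[\S6.3]{Ker}.

\begin{lemma}\label{lem:loc}
Let $p:\mathcal A\to\mathcal B$ be a cartesian or cocartesian fibration with weakly contractible fibres. Then $p$ is the localization of $\mathcal A$ at the morphisms in the fibres. In particular $p$ is a weak homotopy equivalence, and composition with $p$ or $p^{\mathrm{op}}$ does not change limits.
\end{lemma}

\section{The category of presentations}

Fix a ring $R$ and a quadratic complex $(\bE,q)$ over it. Projective modules in this section are finitely generated. We recall algebraic surgery in \S\ref{sec:surgery}, define $\cR(\bE)$ in \S\ref{sec:red}, and prove Theorem \ref{thm:contr} in \S\ref{sec:contr}.

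\subsection{Surgery}\label{sec:surgery}

For perfect complexes put $\sQ(P)=\Sym^2(P^\vee)$ and $\sB(P,P')=(P\otimes P')^\vee$. A \emph{form} on $P$ is a point of the space underlying $\sQ(P)$. The functor $\sQ$ commutes with base change. It is the genuine quadratic structure of \cite[\S4.2]{CDH1}: a quadratic functor with bilinear part $\sB$, whose value on a projective module is the module of quadratic forms.

Being quadratic has two consequences \cite[\S1.1]{CDH1}. First, restriction and polarization give an isomorphism
\begin{equation}\label{eq:split}
\sQ(P_0\oplus\dots\oplus P_p)\simeq\prod_i\sQ(P_i)\times\prod_{i<j}\sB(P_i,P_j).
\end{equation}
Second, for a map $T\to P$ there is a natural fibre sequence
\begin{equation}\label{eq:fibre}
\sQ(P/T)\to\sQ(P,T)\to\sB(T,P/T),\qquad\text{where }\sQ(P,T):=\fib(\sQ(P)\to\sQ(T)).
\end{equation}

\begin{lemma}\label{lem:conn}
Let $P,P'$ be projective and $n\geq1$. Every form on $P[-n]$, and every pairing between $P[-n]$ and $P'[-n]$, is null-homotopic.
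\end{lemma}
\begin{proof}
The complex $\sB(P[-n],P'[-n])$ is concentrated in degree $-2n$. For the map $P[-n]\to0$, the sequence \eqref{eq:fibre} reads
\[\sQ(P[1-n])\to\sQ(P[-n])[-1]\to\sB(P,P)[2n-1].\]
By induction, $\sQ(P[-n])$ has cohomology only in degrees $\leq-n$. So $H^0$ vanishes in both cases.
\end{proof}

For a map $T\to\bE$ from a perfect complex, let $\Null(T)$ be the space of null-homotopies of $q|_T$. A \emph{surgery datum} is such a map together with a point of $\Null(T)$. Surgery data form an $\infty$-category $\Surg(\bE)$, namely the right fibration over $\Perf(R)_{/\bE}$ classified by $\Null$.

\begin{construction}\label{con:surgery}
Let $T$ be a surgery datum. For each factorization $T\to P\to\bE$, the null-homotopy on $T$ lifts $q|_P$ to a point $q_{P,T}$ of $\sQ(P,T)$. For $P=\bE$, its image under \eqref{eq:fibre} is a map $\bE/T\to T^\vee$ extending $\bE\simeq\bE^\vee\to T^\vee$. Put
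\[T^\perp=\fib(\bE\to T^\vee),\qquad\bE_T=\fib(\bE/T\to T^\vee)=T^\perp/T.\]
For general $P$, the image of $q_{P,T}$ in $\sB(T,P/T)$ is the composite $P/T\to\bE/T\to T^\vee$. A null-homotopy of it is the same as a lift $P/T\to\bE_T$. By \eqref{eq:fibre}, such a lift turns $q_{P,T}$ into a form on $P/T$.

Taking $P=T^\perp$ gives a form $q_T$ on $\bE_T$ whose pullback to $T^\perp$ is $q|_{T^\perp}$. For general $P$, the form on $P/T$ is the pullback of $q_T$. The pair $(\bE_T,q_T)$ is again a quadratic complex \cite[\S2.4]{CDH2}.

All of this is natural in $T$ and $P$. In particular, a morphism $T\to T'$ of surgery data gives maps $T\to T'\to T'^\perp\to T^\perp$, and the forms $q_T$ and $q_{T'}$ have the same pullback to $T'^\perp/T$.
\end{construction}

\begin{lemma}\label{lem:trans}
The functor $N\mapsto N/T$ is an equivalence $\Surg(\bE)_{T/}\to\Surg(\bE_T)$.
\end{lemma}
\begin{proof}
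Taking the quotient by $T$ identifies factorizations $T\to N\to\bE$ with objects of $\Perf(R)_{/(\bE/T)}$. Both sides are right fibrations over this category. The fibre on the left is the space of null-homotopies of $q_{N,T}$. By \eqref{eq:fibre}, such a null-homotopy consists of a null-homotopy of the image in $\sB(T,N/T)$, followed by a null-homotopy of the resulting form on $N/T$. The first is a lift $N/T\to\bE_T$, and the second is a null-homotopy of $q_T|_{N/T}$. This is the fibre on the right, naturally in $N$.
\end{proof}

\subsection{Isotropic reductions}\label{sec:red}

\begin{definition}\label{def:pres}
A \emph{presentation} of $\bE$ is a surgery datum $N$ such that $N$ lies in degrees $\geq1$ and $\bE/N$ lies in degrees $\leq0$. We let $\cR(\bE)\subset\Surg(\bE)$ be the subcategory of presentations and of those morphisms $N\to N'$ for which $(N'/N)[1]$ is a projective module.
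\end{definition}

For a presentation, $N^\perp\simeq(\bE/N)^\vee$ lies in degrees $\geq0$, and so does $V_N:=N^\perp/N$. Since $V_N=\fib(\bE/N\to N^\vee)$, it also lies in degrees $\leq0$. Thus $V_N$ is a quadratic bundle, and
\begin{equation}\label{eq:rank}
\rk V_N=\rk\bE+2\rk(N^\vee[-1]).
\end{equation}
We put $D_N=\det(N^\vee[-1])$.

\begin{example}\label{ex:selfdual}
Suppose that $2$ is invertible. Then homotopy classes of forms are the same as symmetric maps $\bE\to\bE^\vee$ in the homotopy category, as used in \cite{OT,Ku}. A self-dual representative $E^\bullet$ gives a presentation, with $N$ its stupid truncation in degrees $\geq1$ and $V_N=E^0$.
\end{example}

\begin{definition}
Let $\cP$ be the following ordinary category. An object is a pair $(V,D)$ of a quadratic bundle and a line bundle. A morphism $(V,D)\to(V',D')$ consists of an isotropic subbundle $K\subset V'$, an isometry $K^\perp/K\simeq V$, and an isomorphism
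\[\det K\otimes D\to D',\qquad\kappa\otimes d\mapsto\kappa\wedge d.\]
To compose morphisms given by $K_{01}\subset V'$ and $K_{12}\subset V''$, take the preimage $K_{02}\subset K_{12}^\perp$ of $K_{01}$, and set $(\kappa\wedge\lambda)\wedge d=\kappa\wedge(\lambda\wedge d)$ for $\kappa\in\det K_{12}$ and $\lambda\in\det K_{01}$.
\end{definition}

\begin{proposition}\label{prop:pairs}
The assignment $N\mapsto(V_N,D_N)$ is a functor $\cR(\bE)\to\cP$, compatible with base change. For a morphism $N\to N'$ one has $K^\perp=N'^\perp/N$.
\end{proposition}
\begin{proof}
Put $G=(N'/N)[1]$ and $W=N'^\perp/N$. The chain $N\to N'\to N'^\perp\to N^\perp$ gives fibre sequences
\[G^\vee\to W\to V_N,\qquad W\to V_{N'}\to G.\]
The first shows that $W$ is projective, so both are short exact sequences of projective modules. Let $K=\ker(W\to V_N)$. The forms of $V_N$ and $V_{N'}$ agree on $W$, so $K$ is isotropic and orthogonal to $W$. Comparing ranks gives $W=K^\perp$.

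Use the polar form of $V_{N'}$ to identify $K$ with $(V_{N'}/W)^\vee=G^\vee$. The dual of $N[1]\to N'[1]\to G$ is then a fibre sequence
\[K\to N'^\vee[-1]\to N^\vee[-1].\]
Its determinant is the required isomorphism $\det K\otimes D_N\to D_{N'}$.

Since $\cP$ is an ordinary category, it remains only to check composition. For $N_0\to N_1\to N_2$, write $W_{ij},G_{ij},K_{ij}$ for the modules above. We have $W_{12}/W_{02}=G_{01}=V_{N_1}/W_{01}$. Hence $W_{02}$ and $K_{02}$ are the preimages in $W_{12}$ of $W_{01}$ and $K_{01}$. The polar forms identify $K_{12}\to K_{02}\to K_{01}$ with the dual of
\[W_{12}/W_{02}\to V_{N_2}/W_{02}\to V_{N_2}/W_{12},\]
which is the sequence $G_{01}\to G_{02}\to G_{12}$. The rule $(\kappa\wedge\lambda)\wedge d=\kappa\wedge(\lambda\wedge d)$ is now the associativity of determinants for $K_{12}\to K_{02}\to N_2^\vee[-1]$.
\end{proof}

\subsection{Contractibility}\label{sec:contr}

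Choose $n\geq1$ such that $\bE$ lies in degrees $\leq n$. Let $\cT^0$ be the $\infty$-category of maps $P[-n]\to\bE$ that are surjective on $H^n$, with $P$ projective. Its morphisms are the maps over $\bE$ that are split injective on $P$. Let $\cT\to\cT^0$ be the right fibration classified by $\Null$. Thus $\cT$ is a subcategory of $\Surg(\bE)$.

\begin{lemma}\label{lem:top}
The $\infty$-category $\cT$ is weakly contractible.
\end{lemma}
\begin{proof}
Since $H^n(\bE)$ is finitely generated, we can fix an object $T_0\in\cT^0$. Let $T$ be an object of $\cT$, or the zero surgery datum. Let $Y_p(T)$ be the fibre of
\[\Null(T\oplus T_0^{\oplus(p+1)})\to\Null(T)\]
over the given point. Restriction to summands makes $Y_\bullet(T)$ a semi-simplicial space. By \eqref{eq:split},
\[Y_p(T)\simeq\prod_{0\leq i\leq p}Z\times\prod_{0\leq i<j\leq p}Z',\]
and the face maps are projections. Here $Z$ is the space of null-homotopies of $q|_{T_0}$ and of the pairing between $T$ and $T_0$, while $Z'$ is the space of null-homotopies of the pairing of $T_0$ with itself.

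By Lemma \ref{lem:conn} we can choose points $z\in Z$ and $z'\in Z'$. Define $h:Y_p\to Y_{p+1}$ for $p\geq-1$ by adding a new first vertex with label $z$, and labelling all new edges by $z'$. Here $Y_{-1}$ is a point. Then $d_0h=\mathrm{id}$ and $d_{i+1}h=hd_i$, so $h$ is an extra degeneracy. Hence the realization $|Y_\bullet(T)|$ is contractible \cite[\S1]{ERW}.

Let $\mathcal D$ be the pullback of $\cT\to\cT^0$ along the functor
\[\cT^0\times\Delta_{\mathrm{inj}}\to\cT^0,\qquad(T,[p])\mapsto T\oplus T_0^{\oplus(p+1)}.\]
Since $\cT\to\cT^0$ is a right fibration, the natural split injections
\[T\to T\oplus T_0^{\oplus(p+1)}\leftarrow T_0^{\oplus(p+1)}\]
lift to natural transformations $a\to b\leftarrow c$ of functors $\mathcal D\to\cT$.

The functor $a$ is the composite of a right fibration $\mathcal D\to\cT\times\Delta_{\mathrm{inj}}$ with the projection. So it is a cartesian fibration. Its fibre over $T$ has classifying space $|Y_\bullet(T)|$, and therefore $a$ is a weak equivalence by Lemma \ref{lem:loc}. The functor $c$ factors through the right fibration over $\Delta_{\mathrm{inj}}$ classified by $Y_\bullet(0)$, which is weakly contractible. Thus the weak equivalence $a$ is homotopic to a constant map. Since $\cT$ is nonempty by Lemma \ref{lem:conn}, it is weakly contractible.
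\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contr}]
We use induction on $n$. Suppose first that $n=1$. A presentation $N=\fib(\bE\to\bE/N)$ lies in degrees $\leq1$, so $N=P[-1]$ with $P$ projective. The condition on $\bE/N$ says that $P\to H^1(\bE)$ is surjective. The condition on morphisms says that they are split injective. Hence $\cR(\bE)=\cT$, and Lemma \ref{lem:top} applies.

Let $n\geq2$. Consider the $\infty$-category
\[\mathcal E=\cT\times_{\Surg(\bE)}\mathrm{Fun}(\Delta^1,\Surg(\bE))\times_{\Surg(\bE)}\cR(\bE)\]
of morphisms $T\to N$ of surgery data with $T\in\cT$ and $N\in\cR(\bE)$. Its projection to $\cR(\bE)$ is a cocartesian fibration, and its projection to $\cT$ is a cartesian fibration. By Lemmas \ref{lem:loc} and \ref{lem:top}, it suffices to show that both have weakly contractible fibres.

Fix $N\in\cR(\bE)$. A map to $N$ inherits a null-homotopy from $N$. So the fibre over $N$ consists of the maps $P[-n]\to N$ whose composite to $\bE$ is surjective on $H^n$, with split injections as morphisms. It has an object $T_0$, because $H^n(N)\to H^n(\bE)$ is surjective. The natural maps $T\to T\oplus T_0\leftarrow T_0$ contract it.

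Fix $T\in\cT$, and consider a surgery datum $N$ under $T$. Since $T$ lies in degree $n\geq2$, the complex $N$ lies in degrees $\geq1$ if and only if $N/T$ does. The fibre sequence
\[\bE_T/(N/T)\to\bE/N\to T^\vee\]
shows that $\bE/N$ lies in degrees $\leq0$ if and only if $\bE_T/(N/T)$ does. Passing to the quotient by $T$ does not change the cofibre of a morphism. So Lemma \ref{lem:trans} identifies the fibre over $T$ with $\cR(\bE_T)$. Finally, $\bE/T$ lies in degrees $\leq n-1$, and hence so does $\bE_T$. By induction, $\cR(\bE_T)$ is weakly contractible.
\end{proof}

\section{The spin functor}\label{sec:spin}

From now on quadratic bundles have even rank. We construct a contravariant functor from $\cP$ to groupoids that sends all morphisms to equivalences. The construction follows \cite{Ku}, with formulas that are valid over $\bZ$.

Let $x\mapsto x^{\rev}$ be the anti-automorphism of $\Cl(V)$ that fixes $V$. Let $\gamma$ denote the parity operator of a $\bZ/2$-graded module. We use three classical facts, valid over any ring \cite{Kn}. A quadratic bundle of even rank is \'etale locally hyperbolic. Over an affine base, an isotropic subbundle $K$ extends to a hyperbolic orthogonal summand $K\oplus K^\vee$. Finally,
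\[\Cl(K\oplus K^\vee)=\End(\textstyle\bigwedge K^\vee),\]
where $K$ acts by contraction and $K^\vee$ by exterior multiplication.

\begin{definition}\label{def:spin}
A \emph{spin structure} on $(V,D)$ consists of
\begin{itemize}
\item a $\bZ/2$-graded $\Cl(V)$-module $S$, finite projective over $R$, such that $\Cl(V)\to\End_R(S)$ is an isomorphism, and
\item a perfect pairing $\beta:S\otimes S\to D^{-1}$ with $\beta(vs,t)=\beta(s,vt)$ for all $v\in V$.
\end{itemize}
We write $\beta_d$ for the value of $\beta$ on $d\in D$. With the even $\Cl(V)$-linear isometries as morphisms, spin structures form a groupoid $\bS(V,D)$.
\end{definition}

\begin{lemma}\label{lem:local}
Spin structures on base changes of $(V,D)$ form an fppf stack. The automorphism group of every object is the group $\mu_2$ of scalars. The sheaf of isomorphism classes is a $\bZ/2$-torsor under change of parity.
\end{lemma}
\begin{proof}
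Descent is clear. \'Etale locally, $V=K\oplus K^\vee$ with $K$ and $D$ free. Then $\bigwedge K^\vee$ is a spin structure, with $\beta(s,t)$ the top coefficient of $s^{\rev}\wedge t$.

Given two spin structures, Morita theory shows that the $\Cl(V)$-linear maps $S\to S'$ form a line bundle, locally generated by an isomorphism. This line bundle is graded, hence locally either even or odd. So $S'$ is locally isomorphic, as a graded module, to exactly one of $S$ and its parity change.

Morita theory applied to $S\to S^\vee\otimes D^{-1}$ shows that any two pairings on $S$ differ by a unit. The automorphisms of the module $S$ are scalars, and a scalar $\lambda$ multiplies $\beta$ by $\lambda^2$. Every unit is fppf locally a square, and the claims follow.
\end{proof}

For $D=R$ and $V$ split of rank $2m>0$, the automorphisms of the triple $(V,S,\beta)$ are the even elements $g\in\Cl(V)$ with $g^{\rev}g=1$ and $gVg^{-1}=V$. This is the group scheme $\Spin(2m)$. So for trivial $D$ we recover the classical notion of spin structure.

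\begin{construction}\label{con:reduce}
Let $(V,D)\to(V',D')$ be a morphism in $\cP$, with isotropic subbundle $K$ of rank $k$. Let $(S',\beta')\in\bS(V',D')$. Put
\[S=\Ann(K)\subset S',\]
with the induced grading. The bundle $K^\perp$ preserves $S$ and $K$ acts by zero, so $S$ is a $\Cl(V)$-module. A splitting $V'=V\perp(K\oplus K^\vee)$ gives, by Morita theory,
\begin{equation}\label{eq:morita}
S'=S\otimes\textstyle\bigwedge K^\vee,
\end{equation}
where $v\in V$ acts by $v\otimes1$ and $w\in K\oplus K^\vee$ acts by $\gamma\otimes w$. It follows that $\Cl(V)=\End(S)$. It also follows that for a local generator $\kappa$ of $\det K\subset\Cl(V')$, multiplication by $\kappa^{\rev}$ is an isomorphism $S'/KS'\to S$.

The orthogonal complement of the summand $KS'$ under $\beta'$ is $S$. Therefore
\begin{equation}\label{eq:beta}
\beta_d(\kappa^{\rev}s,t):=\beta'_{\kappa\wedge d}(s,\gamma^kt),\qquad s\in S',\ t\in S,
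\end{equation}
defines a perfect pairing on $S$. It does not depend on $\kappa$. For $v\in K^\perp$ we have $v\kappa^{\rev}=(-1)^k\kappa^{\rev}v$, so
\[\beta_d(v\kappa^{\rev}s,t)=(-1)^k\beta'_{\kappa\wedge d}(s,v\gamma^kt)=\beta'_{\kappa\wedge d}(s,\gamma^kvt)=\beta_d(\kappa^{\rev}s,vt).\]
Thus $(S,\beta)\in\bS(V,D)$.
\end{construction}

\begin{proposition}\label{prop:spinfunctor}
Construction \ref{con:reduce} makes $\bS$ a contravariant functor on $\cP$, compatible with base change. It sends every morphism to an equivalence.
\end{proposition}
\begin{proof}
Consider two composable morphisms and a spin structure $(S'',\beta'')$ on the last pair. The annihilator of $K_{01}$ in $\Ann(K_{12})$ equals $\Ann(K_{02})$. Let $\kappa$ and $\lambda$ generate $\det K_{12}$ and $\det K_{01}$, and let $k$ and $j$ be the ranks of these bundles. Applying \eqref{eq:beta} twice gives
\[\beta_d(\lambda^{\rev}\kappa^{\rev}s,t)=\beta''_{\kappa\wedge(\lambda\wedge d)}(s,\gamma^{k+j}t).\]
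Since $\lambda^{\rev}\kappa^{\rev}=(\kappa\wedge\lambda)^{\rev}$, this is \eqref{eq:beta} for the composite.

Compatibility with base change follows from \eqref{eq:morita}. The resulting map of stacks is the identity on $\mu_2$ and commutes with change of parity. By Lemma \ref{lem:local} it is an equivalence.
\end{proof}

\section{Spin Structures on Quadratic Complexes}

Let $\bE$ be a quadratic complex of even rank on a stack $\cX$. From here on, $T$ denotes a scheme or stack over $\cX$, and $\bE_T$ is the pullback of $\bE$. A presentation over a general $T$ is a surgery datum whose pullback to every affine scheme is a presentation.

\subsection{The gerbe of spin structures}

Presentations are preserved by base change. So the functor $T\mapsto\cR(\bE_T)$ defines a cartesian fibration
\[p:\underline{\cR}\to\Aff_{\cX}.\]
By Theorem \ref{thm:contr}, its fibres are weakly contractible.

\begin{proof}[Proof of Theorem \ref{thm:gerbe}]
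By Propositions \ref{prop:pairs} and \ref{prop:spinfunctor}, $(T,N)\mapsto\bS(V_N,D_N)$ is a presheaf of groupoids on $\underline{\cR}$ that inverts the morphisms in the fibres of $p$. By Lemma \ref{lem:loc}, it is the pullback of an essentially unique presheaf on $\Aff_{\cX}$. We define $\cX^{\mathrm{sp}}\to\cX$ by this presheaf. Uniqueness gives compatibility with base change.

A presentation $N$ over $T$ gives a section of $p$ over $\Aff_T$. Evaluating on this section identifies $\cX^{\mathrm{sp}}\times_{\cX}T$ with the stack of spin structures on $(V_N,D_N)$. Every affine $T$ admits a presentation. Hence Lemma \ref{lem:local} shows that our presheaf is an fppf stack, that its sheaf of isomorphism classes is a $\bZ/2$-torsor $\cX^{\mathrm{or}}\to\cX$, and that $\cX^{\mathrm{sp}}\to\cX^{\mathrm{or}}$ is a $\mu_2$-gerbe.
\end{proof}

Pulling back the gerbe along an orientation gives a class
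\[o_{\mathrm{sp}}(\bE)\in H^2_{\mathrm{fppf}}(\cX,\mu_2).\]
It vanishes exactly when the orientation lifts to a spin structure. In that case the isomorphism classes of lifts form a torsor under $H^1_{\mathrm{fppf}}(\cX,\mu_2)$.

\subsection{Sums and variants}

\begin{proposition}
Orientations of quadratic complexes $\bE$ and $\bE'$ of even rank induce an orientation of $\bE\perp\bE'$, and the same holds for spin structures. One has
\[o_{\mathrm{sp}}(\bE\perp\bE')=o_{\mathrm{sp}}(\bE)+o_{\mathrm{sp}}(\bE').\]
\end{proposition}
\begin{proof}
Presentations $N$ and $N'$ give a presentation $N\oplus N'$ of the sum, with pair $(V_N\perp V_{N'},D_N\otimes D_{N'})$. Write $\rk\bE=2e$ and $\rk V_N=2m$. Let $r$ and $r'$ be the ranks of $N^\vee[-1]$ and $N'^\vee[-1]$, so that $m=e+r$ by \eqref{eq:rank}.

Let $(S,\beta)$ and $(S',\beta')$ be spin structures on the two pairs. The local model in Lemma \ref{lem:local} shows that $\beta(\gamma s,t)=(-1)^m\beta(s,\gamma t)$. Hence $S\otimes S'$ is a spin structure, with action $v\otimes1+\gamma\otimes v'$ and pairing
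\[\beta''_{d\otimes d'}(s\otimes s',t\otimes t')=(-1)^{er'}\beta_d(s,t)\,\beta'_{d'}(s',\gamma^mt').\]

We check that this commutes with a reduction of rank $k$ in either variable. For the modules this is clear. In the first variable, the factor $\gamma^k$ that \eqref{eq:beta} places on $t'$ accounts for the change in $m$. In the second variable, three signs occur: $(-1)^{kr}$ from moving $\kappa$ past $d$, $(-1)^{ke}$ from the change in $r'$, and $(-1)^{km}$ from moving $\gamma^k$ across $\beta$. Their product is $1$.

The categories $\cR(\bE_T)\times\cR(\bE'_T)$ are weakly contractible. So by Lemma \ref{lem:loc} the tensor product descends to a map of the stacks of spin structures. On automorphisms it is the multiplication $\mu_2\times\mu_2\to\mu_2$, which gives the formula.
\end{proof}

\begin{remark}\label{rem:odd}
A quadratic complex $\bE$ can have odd rank only where $2$ is invertible, by \eqref{eq:rank}. In that case we define a spin structure on $\bE$ to be one on $\bE^+=\bE\perp\langle1\rangle$. Everything in \S\ref{sec:local} and \S\ref{sec:global} then applies, with a cone $\fC$ replaced by $\fC\times0$. Over $\bZ$, the groups $\SO(2m+1)$ and $\Spin(2m+1)$ are the stabilizers of a vector with $q=1$ in $\SO(2m+2)$ and $\Spin(2m+2)$. So the odd orthogonal case is covered in all characteristics by complexes $\bE^+$ of even rank with such a section.
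\end{remark}

\begin{remark}
The quadratic form cannot be replaced by its polarization. Over $\mathbb F_2(a,b)$, the norm form of the quaternion division algebra $[a,b)$ and the split form of rank four are both orientable, and their polar forms are isomorphic. Only the split form has a spin structure, since the Clifford algebra of the norm form is not a matrix algebra over the base field.
\end{remark}

\begin{remark}
For a line bundle $L$ on $\cX$, one may replace $D_N$ by $D_N\otimes L^{-1}$ throughout. This gives Theorem \ref{thm:gerbe} and Theorem \ref{thm:main}(i),(ii) for spin structures twisted by $L$, with the same proofs.
\end{remark}

\section{Application to DT4 theory}

\subsection{Obstruction theories and isotropic cones}\label{sec:obs}

Let $\bE$ be a quadratic complex on $\cX$. For $T\in\Aff_{\cX}$, a class $e\in H^0(T,\bE_T)$ is a homotopy class of maps $\cO_T\to\bE_T$. Pulling back $q$ gives a function $q(e)$ on $T$.

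\begin{definition}
An \emph{isotropic cone} in $\bE$ is a subpresheaf $\fC$ of $T\mapsto H^0(T,\bE_T)$ that is stable under scalar multiplication, on which $q$ vanishes, and which is closed. Closed means that for every $e\in H^0(T,\bE_T)$, the condition $e\in\fC$ is represented by a closed subscheme of $T$.
\end{definition}

Let $\cX$ be algebraic and locally of finite type over a locally Noetherian scheme $B$. An \emph{obstruction theory} is a map $\bE[1]\to L_{\cX/B}$ that is an isomorphism on $\mathcal H^i$ for $i\geq0$ and surjective on $\mathcal H^{-1}$. It embeds the intrinsic normal cone as a closed cone in the total space of $\bE^\vee\simeq\bE$; see \cite{BF}, and \cite{AP} for higher stacks.

Explicitly, let $T\to\cX$ be smooth with $T$ affine, and let $T\subset U$ be a closed embedding, with ideal $I$, into an affine scheme smooth over $B$. For an $\cO(T)$-algebra $R'$, the $R'$-points of the cone are the images of the $R'$-points of $\Spec\bigoplus_nI^n/I^{n+1}$ under
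\begin{equation}\label{eq:normal}
\Hom(I/I^2,R')\to\Ext^1(L_{T/B},R')\to\Ext^1(L_{\cX/B}|_T,R')\to H^0(\bE\otimes R').
\end{equation}
Following \cite{Pa1}, we call $\bE$ a \emph{DT4 obstruction theory} if $q$ vanishes on this cone.

\begin{lemma}\label{lem:cone}
Let $\fC$ be an isotropic cone in a quadratic complex $\bE$ over $R$. Each presentation $N$ determines a closed cone $C_N\subset V_N$ on which the quadratic form vanishes, compatibly with base change. For a morphism $N\to N'$, the cone $C_{N'}$ is the preimage of $C_N$ under $K^\perp\to V_N$.
\end{lemma}
\begin{proof}
Since $N^\perp$ lies in degrees $\geq0$, the functor $R'\mapsto H^0(N^\perp\otimes R')$ is represented by $\Spec\Sym H^0((N^\perp)^\vee)$. The map $V_N^\vee\to H^0((N^\perp)^\vee)$ is surjective, because $H^0(N^\vee)=0$. So this scheme is closed in $V_N$. Let $C_N$ be its closed subscheme of classes whose image in $H^0(\bE\otimes R')$ lies in $\fC$. It is a cone. It is isotropic because the forms of $V_N$ and $\bE$ agree on $N^\perp$.

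For a morphism $N\to N'$, Proposition \ref{prop:pairs} gives $N'^\perp=N^\perp\times_{V_N}K^\perp$. As $V_N$ is a bundle, the functor $H^0(-\otimes R')$ preserves this fibre product. The map $N'^\perp\to\bE$ factors through $N^\perp$, which proves the last claim.
\end{proof}

\subsection{Local construction of the virtual structure complex}\label{sec:local}

\begin{construction}
Let $R$ be Noetherian and let $S$ be a spin structure on $(V,D)$. Let $C=\Spec A\subset V$ be a closed isotropic cone, so that $A=\bigoplus_{n\geq0}A_n$ is a graded quotient of $\Sym V^\vee$. The tautological section $\tau\in V\otimes A_1$ acts on $S\otimes A$, and $\tau^2=q|_C=0$. For $\epsilon\in\bZ/2$ we obtain a complex of $R$-modules
\[\cK_\epsilon(S,C),\qquad\cK_\epsilon^n=S_{\epsilon+n}\otimes A_n,\]
with differential $\tau$.
\end{construction}

\begin{lemma}\label{lem:coh}
The total cohomology of $\cK_\epsilon(S,C)$ is a finitely generated $R$-module.
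\end{lemma}
\begin{proof}
The differential of $\cK_0\oplus\cK_1=S\otimes A$ is $A$-linear, so the total cohomology is finitely generated over $A$. For $v\in V$ we have $v\tau+\tau v=b(v,\tau)$. The elements $b(v,\tau)$ span $A_1$, since $b$ is perfect. Hence $A_{>0}$ acts by zero on the cohomology.
\end{proof}

\begin{proposition}\label{prop:qis}
Let $(V,D)\to(V',D')$ be a morphism in $\cP$. Let $S'$ be a spin structure with reduction $S$, and let $C'=\Spec A'\subset K^\perp$ be the preimage of $C$. The inclusions $S\subset S'$ and $A\subset A'$ define quasi-isomorphisms
\[\cK_\epsilon(S,C)\to\cK_\epsilon(S',C').\]
These chain maps are strictly compatible with composition in $\cP$.
\end{proposition}
\begin{proof}
The tautological section $\tau'$ of $C'$ takes values in $K^\perp$ and maps to $\tau$. So the inclusion is a chain map. Compatibility with composition is clear.

Choose a splitting as in \eqref{eq:morita}. Then $A'=A\otimes\Sym K^\vee$, and
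\[S'\otimes A'=(S\otimes A)\otimes\bigl(\textstyle\bigwedge K^\vee\otimes\Sym K^\vee\bigr),\qquad\tau'=\tau\otimes1+\gamma\otimes\delta.\]
Here $\delta:\bigwedge^jK^\vee\otimes\Sym^iK^\vee\to\bigwedge^{j-1}K^\vee\otimes\Sym^{i+1}K^\vee$ is the Koszul differential. Our map is the inclusion of the summand with $i+j=0$. For each fixed $i+j>0$, the Koszul complex is a bounded exact complex of projective modules, over any ring. So it has a contraction $h$, and $\gamma\otimes h$ contracts the corresponding summand of $S'\otimes A'$.
\end{proof}

\subsection{Global construction of the virtual structure complex}\label{sec:global}

The construction uses only the cone, and not the obstruction theory.

\begin{theorem}\label{thm:global}
Let $\cX$ be a locally Noetherian, possibly higher, algebraic stack. Let $\bE$ be a quadratic complex of even rank on $\cX$, with an isotropic cone and a spin structure. There are objects $\cO^{\vir}_\epsilon\in D_{\mathrm{qc}}(\cX)$ with isomorphisms
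\[\cO^{\vir}_\epsilon|_T\simeq\cK_\epsilon(S_N,C_N),\]
natural in the smooth affine chart $T\to\cX$ and in $N\in\cR(\bE_T)$. These data are unique up to a contractible space of choices. The objects have coherent, locally bounded cohomology. They are functorial in the spin structure and commute with smooth pullback.
\end{theorem}
\begin{proof}
Let $\mathcal J$ be the $\infty$-category of affine schemes smooth over $\cX$, with smooth maps as morphisms. By smooth descent, $D_{\mathrm{qc}}(\cX)$ is the limit of the categories $D_{\mathrm{qc}}(T)$ over $\mathcal J^{\mathrm{op}}$; compare \cite[Chapter 3, \S1.4]{GR}. Let $\underline{\cR}_{\mathcal J}$ be the restriction of $\underline{\cR}$ to $\mathcal J$. By Theorem \ref{thm:contr} and Lemma \ref{lem:loc},
\begin{equation}\label{eq:limit}
D_{\mathrm{qc}}(\cX)\simeq\lim_{(T,N)\in\underline{\cR}_{\mathcal J}^{\mathrm{op}}}D_{\mathrm{qc}}(T).
\end{equation}

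The spin structure gives an object $S_N\in\bS(V_N,D_N)$ for each $(T,N)$, compatibly with reduction and base change. Lemma \ref{lem:cone} gives compatible cones $C_N$. A morphism $(T,N)\to(T',N')$ consists of a smooth map $f:T\to T'$ over $\cX$ and a morphism $N\to f^*N'$. By Proposition \ref{prop:qis} it induces a quasi-isomorphism
\[\cK_\epsilon(S_N,C_N)\to f^*\cK_\epsilon(S_{N'},C_{N'}).\]
Thus $\cK_\epsilon$ is a functor from $\underline{\cR}_{\mathcal J}$ to the ordinary fibred category of complexes of modules, over affine schemes and flat maps.

Flat pullback preserves quasi-isomorphisms. So this fibred category maps to the cartesian fibration classified by $T\mapsto D_{\mathrm{qc}}(T)$, preserving cartesian morphisms. The composite functor sends every morphism of $\underline{\cR}_{\mathcal J}$ to a cartesian morphism. It is therefore an object of the limit \eqref{eq:limit}, and we define $\cO^{\vir}_\epsilon$ to be this object.

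Uniqueness and functoriality follow from \eqref{eq:limit}. Compatibility with smooth pullback follows from uniqueness. Coherence and local boundedness follow from Lemma \ref{lem:coh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
For (i), apply Theorem \ref{thm:global} to the intrinsic normal cone. A presentation on a chart $T$ that is not affine gives a section of $\underline{\cR}$ over the smooth affine charts of $T$. Evaluating on this section gives \eqref{eq:complex} on $T$.

For (ii), note that $\cX^{\mathrm{sp}}$ is a locally Noetherian algebraic stack by Theorem \ref{thm:gerbe}. Apply Theorem \ref{thm:global} to it, with the pulled-back cone and the universal spin structure. The group $\mu_2$ acts on each $S_N$ by scalars, so it acts with weight one.
\end{proof}

\subsection{Comparison with the Oh--Thomas class}\label{sec:compare}

Suppose that $2$ is invertible, and let $T\to\cX$ be a smooth chart on which $\bE$ has a self-dual representative $E^\bullet$. Such a representative exists whenever $T$ is quasi-projective over an affine scheme \cite[\S2.1]{Ku}. We compare the two theories on $T$.

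Let $N$ be the presentation of Example \ref{ex:selfdual}. By \cite[\S\S3.3 and 5.2]{Ku}, a spin structure in Kuhn's sense amounts to an orientation of $E^0$, a spinor module $S$, and an isomorphism
\[\eta:S\otimes_{\Cl(E^0)}S\to\det(N[1])=D_N^{-1}.\]
The orientation is equivalent to the grading of $S$ by the volume element. Kuhn forms the tensor product using the anti-automorphism that is $-1$ on $E^0$, so $\beta(s,t)=\eta(\gamma s\otimes t)$ is a pairing as in Definition \ref{def:spin}. By Theorem \ref{thm:gerbe}, this identifies the two groupoids of spin structures on $T$.

The cone $C_N\subset E^0$ is the cone used in \cite{OT,Ku}. Kuhn's sheaves \cite[\S\S5.3--5.4]{Ku} are the cohomology sheaves of the $2$-periodic complex $(S\otimes A,\tau)$, graded by the parity of $S$. Since
\[S_i\otimes A=\bigoplus_{n+\epsilon\equiv i}\cK^n_\epsilon,\]
his sheaf of parity $i$ on $T$ is $\bigoplus_{n+\epsilon\equiv i}\mathcal H^n(\cO^{\vir}_\epsilon)|_T$.

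\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Take $T=\cX$ above. The difference of the classes of Kuhn's two sheaves is $[\cO^{\vir}_0]-[\cO^{\vir}_1]$. By \cite[Theorem 1.1 and \S5.5]{Ku}, its image in $K_0(\cX)[1/2]$ is the Oh--Thomas class.
\end{proof}

\subsection{\texorpdfstring{$-2$}{-2}-shifted symplectic stacks}

Let $(\mathbf X,\omega)$ be as in Corollary \ref{cor:conj}, with classical truncation $\iota:\cX\to\mathbf X$. The $2$-form underlying $\omega$ is a section of $(\bigwedge^2L_{\mathbf X})[-2]=\Sym^2(L_{\mathbf X}[-1])$. So $\bE=\iota^*\mathbb T_{\mathbf X}[1]$ is a quadratic complex, and $\bE[1]\simeq\iota^*L_{\mathbf X}\to L_{\cX}$ is an obstruction theory. A spin structure on $\mathbb T_{\mathbf X}[1]$ means one on $\bE$.

The next statement is known; see \cite{OT,Pa2}. We include a direct proof that covers higher stacks.

\begin{proposition}\label{prop:isotropy}
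The complex $\bE$ is a DT4 obstruction theory.
\end{proposition}
\begin{proof}
Isotropy can be checked on a smooth cover. By \cite[Theorem 4.1]{BBJ}, we may use charts $\Spec\mathcal A\to\mathbf X$ where $\mathcal A$ is a cdga, $U=\Spec\mathcal A^0$ is smooth, and $\mathcal A$ is free over $\mathcal A^0$ on finitely many generators of negative degree. Let $y_j$ be the generators of degree $-1$. Put $s_j=dy_j$ and $I=(s_j)$. The pullback of $\omega$ is a series $\sum_{p\geq2}\omega_p$, where $\omega_p$ is a $p$-form of total degree zero. It is closed under $\partial=d+d_{\mathrm{dR}}$.

The de Rham algebra of $\mathcal A$ is freely generated over $\Omega_U^\bullet$ by the negative generators $a$ and the elements $\partial a$. Setting all of these to zero defines a map $\varepsilon$ of dg algebras to $(\Omega^\bullet_U,d_{\mathrm{dR}})$. It sends $d_{\mathrm{dR}}y_j$ to $-s_j$, and it kills $d_{\mathrm{dR}}a$ when $\deg a\leq-2$. Counting degrees gives
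\[\varepsilon(\omega_p)\in I^p,\qquad d_{\mathrm{dR}}\sum_{i\leq p}\varepsilon(\omega_i)=\varepsilon(d_{\mathrm{dR}}\omega_p)\in I^p\,\Omega_U^1.\]
At a closed point of $Z(I)$, the sum $\sum_p\varepsilon(\omega_p)$ is therefore a formal power series with zero differential and zero constant term. In characteristic zero it vanishes. As this holds at every closed point of $Z(I)$, we get $\varepsilon(\omega_2)\in I^3$.

Under \eqref{eq:normal}, the universal point of $\Spec\bigoplus I^n/I^{n+1}$ comes from the degree one tangent vector of $\Spec\mathcal A$ that sends $y_j$ to $[s_j]\in I/I^2$. Up to a nonzero constant, the value of $q$ on it is the class of $\varepsilon(\omega_2)$ in $I^2/I^3$. This class is zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
By Proposition \ref{prop:isotropy}, Theorem \ref{thm:global} applies to $\cX$. In odd virtual dimension we use Remark \ref{rem:odd}. With $u$ a variable of degree two, the required complex is the $\cO_{\mathbf X}[u^{\pm1}]$-module
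\[\iota_*\bigl(\cO_0^{\vir}\oplus\cO_1^{\vir}[1]\bigr)\otimes_{\bC}\bC[u^{\pm1}].\]
Its cohomology sheaves are the locally finite sums $\bigoplus_{n+\epsilon\equiv i}\mathcal H^n(\cO^{\vir}_\epsilon)$. They are coherent, and \S\ref{sec:compare} identifies them with Kuhn's. The intrinsic normal cone and $\iota_*$ commute with \'etale pullback, so the complex does too.
\end{proof}

\subsection{Darboux charts}

A Darboux chart \cite{BBJ} is given by a smooth affine variety $U$ over $\bC$, a quadratic bundle $V$ on $U$, and an isotropic section $s$. Its dg algebra of functions contains the Koszul algebra of $s$, and its truncation is the zero scheme $Z(s)$, with ideal $I$. Here $\bE=[T_U\to V\to\Omega_U]$ has the presentation $N=\Omega_U[-1]$, and $A_n=I^n/I^{n+1}$.

If the spinor module $S$ extends to $U$, Clifford multiplication by $s$ makes it a $2$-periodic complex $(S,s)$, the spinor matrix factorization. Formula \eqref{eq:complex} says that $\cO_0^{\vir}\oplus\cO_1^{\vir}$ is its $I$-adic associated graded, with differential $I^nS/I^{n+1}S\to I^{n+1}S/I^{n+2}S$.

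We finish by showing that this complex is finer than its cohomology, and that $(S,s)$ cannot replace it in Corollary \ref{cor:conj}.

\begin{example}\label{ex:nonformal}
Let $U=\Spec\Sym W$ with $\dim W=2$, and let $F=\Sym^3W$. Take $V=F^\vee\oplus F$, and let $s$ be the section of $F^\vee$ given by all cubics. Then $S=\bigwedge F$ and $A_n=\bigoplus_{i=0}^2\Sym^{3n+i}W$. The complex $\cO^{\vir}_0$ has the direct summand
\[M=\bigl[\textstyle\bigwedge^2F\otimes A_0\to F\otimes A_1\to A_2\bigr].\]
For $i=0,1,2$, its part of polynomial degree $6+i$ consists of the global sections of
\[\textstyle\bigwedge^2F\otimes\cO(i)\to F\otimes\cO(3+i)\to\cO(6+i)\]
on $\mathbb P^1$. The kernel of $F\otimes\cO\to\cO(3)$ is $\cO(-1)^{3}$, so this is an acyclic resolution of $\cO(i-2)^{3}$. Hence $H^0(M)=\bC^3$ in polynomial degree $8$, $H^1(M)=\bC^3$ in polynomial degree $6$, and $H^2(M)=0$.

On the other hand, the degree $8$ part of $M\otimes^L_{\Sym W}\bC$ is acyclic. Indeed, when we compute it with the Koszul resolution of $\bC$, each $A_n$ contributes the short exact sequence
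\[0\to\textstyle\bigwedge^2W\otimes\Sym^{3n}W\to W\otimes\Sym^{3n+1}W\to\Sym^{3n+2}W\to0.\]
So the spectral sequence $\Tor^{\Sym W}_*(H^*(M),\bC)\Rightarrow H^*(M\otimes^L\bC)$ has a nonzero differential. The total cohomology of $\cO_0^{\vir}\otimes^L\bC$ thus has smaller dimension than $\Tor_*^{\Sym W}(H^*(\cO_0^{\vir}),\bC)$. It follows that $\cO_0^{\vir}$ is not the sum of its shifted cohomology sheaves, even after it is made $2$-periodic.
\end{example}

\begin{proposition}\label{prop:nonlinear}
Let $U=\Spec\bC[x_1,x_2,y_1,y_2]$, let $V$ be the space of $2\times2$ matrices with $q=\det$, and let $s=(x_iy_j)$. Then $(S,s)$ is not quasi-isomorphic over $\cO_U$ to a $2$-periodic dg module over the Koszul algebra of $s$. In particular, it is not the pushforward of a $2$-periodic complex of $\cO$-modules on the Darboux chart.
\end{proposition}
\begin{proof}
Suppose that $M$ is such a module. We may take it cofibrant, so that its terms are projective over $\cO_U$. This ring has finite global dimension, so there are inverse homotopy equivalences $i:S\to M$ and $p:M\to S$. Write $1-pi=[s,h]$, where brackets are graded commutators.

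Choose a constant vector $v\in V$ with $q(v)=1$. Let $\xi$ be the odd generator of the Koszul algebra with $d\xi=b(v,s)$. The odd endomorphism
\[f=p\,\xi\,i+b(v,s)h-v\]
of $S$ satisfies $[s,f]=0$. The four entries of $s$ are linearly independent quadrics, so the value $f(0)$ at the origin anticommutes with all of $V$. Then $\gamma f(0)$ is an odd central element of $\Cl(V)=\End(S|_0)$, and hence it is zero. Thus $v=(p\,\xi\,i)(0)$.

The differential of $S$ vanishes at the origin, so $p$ and $i$ identify $S|_0$ with $H^*(M|_0)$. They identify $v$ with the operator induced by $\xi$. But $\xi^2=0$ and $v^2=1$, a contradiction.
\end{proof}

\begin{small}
\begin{thebibliography}{CDH2}

\bibitem[AP]{AP} D.~Aranha and P.~Pstr\c{a}gowski, \emph{The intrinsic normal cone for Artin stacks}, Ann. Inst. Fourier 74 (2024).

\bibitem[AR]{AR} \emph{The unramified Arthur--Ramanujan conjecture}, arXiv:2612.29494.

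\bibitem[BBJ]{BBJ} C.~Brav, V.~Bussi and D.~Joyce, \emph{A Darboux theorem for derived schemes with shifted symplectic structure}, J. Amer. Math. Soc. 32 (2019), 399--443.

\bibitem[BF]{BF} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997), 45--88.

\bibitem[CDH1]{CDH1} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian K-theory for stable $\infty$-categories I: Foundations}, arXiv:2009.07223.

\bibitem[CDH2]{CDH2} B.~Calm\`es et al., \emph{Hermitian K-theory for stable $\infty$-categories II: Cobordism categories and additivity}, arXiv:2009.07224.

\bibitem[CO]{CO} D.~Choa and J.~Oh, \emph{Lagrangian classes in K-theory}, arXiv:2603.20660.

\bibitem[ERW]{ERW} J.~Ebert and O.~Randal-Williams, \emph{Semisimplicial spaces}, Algebr. Geom. Topol. 19 (2019), 2099--2150.

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry}, Vol.~I, Amer. Math. Soc., 2017.

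\bibitem[GRW]{GRW} S.~Galatius and O.~Randal-Williams, \emph{Stable moduli spaces of high-dimensional manifolds}, Acta Math. 212 (2014), 257--377.

\bibitem[HS]{HS} F.~Hebestreit and W.~Steimle, \emph{Stable moduli spaces of hermitian forms}, arXiv:2103.13911.

\bibitem[Kap]{Kap} M.~Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988), 479--508.

\bibitem[Ker]{Ker} J.~Lurie, \emph{Kerodon}, \url{https://kerodon.net}.

\bibitem[KM]{KM} F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976), 19--55.

\bibitem[Kn]{Kn} M.-A.~Knus, \emph{Quadratic and Hermitian forms over rings}, Springer, 1991.

\bibitem[KR]{KR} M.~Kool and J.~V.~Rennemo, \emph{Proof of a magnificent conjecture}, preprint.

\bibitem[Ku]{Ku} N.~Kuhn, \emph{Spin structures on perfect complexes}, arXiv:2410.20623.

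\bibitem[OT]{OT} J.~Oh and R.~P.~Thomas, \emph{Counting sheaves on Calabi--Yau 4-folds, I}, Duke Math. J. 172 (2023), 1333--1409.

\bibitem[Pa1]{Pa1} H.~Park, \emph{Virtual pullbacks in Donaldson--Thomas theory of Calabi--Yau 4-folds}, arXiv:2110.03631.

\bibitem[Pa2]{Pa2} H.~Park, \emph{Shifted symplectic pushforwards}, arXiv:2406.19192.

\bibitem[PV]{PV} A.~Polishchuk and A.~Vaintrob, \emph{Algebraic construction of Witten's top Chern class}, Contemp. Math. 276 (2001), 229--249.

\bibitem[Ra]{Ra} A.~Ranicki, \emph{The algebraic theory of surgery I. Foundations}, Proc. London Math. Soc. 40 (1980), 87--192.

\bibitem[Sa]{Sa} T.~Saito, \emph{The second Stiefel--Whitney classes of $\ell$-adic cohomology}, arXiv:1012.1922.

\end{thebibliography}
\end{small}

\end{document}
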